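\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\sA}{\mathcal A}
\newcommand{\sC}{\mathcal C}
\newcommand{\sE}{\mathcal E}
\newcommand{\sG}{\mathcal G}
\newcommand{\sH}{\mathcal H}
\newcommand{\sO}{\mathcal O}
\newcommand{\sR}{\mathcal R}
\newcommand{\sS}{\mathcal S}
\newcommand{\sU}{\mathcal U}
\newcommand{\sV}{\mathcal V}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\un}[1]{\langle #1\rangle}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\res}{res}

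\begin{document}
\title{Special $L$-values of $\tau$-sheaves at negative integers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the Goss $L$-function of any $\tau$-sheaf with coefficient ring $\mathbb F_q[t]$ vanishes at $-j$ exactly to the order predicted by the infinite place, unless a fixed translate of $j$ has bounded digit sum. For this ring and this place, the theorem is the motivic form that Goss asked for of his conjecture on trivial zeros. We deduce the conjecture for Artin $L$-functions of every dimension, with a necessary correction in the wildly ramified case.
\end{abstract}
\maketitle

\section{Introduction and main results}
\noindent Throughout, $k$ is the field with $q$ elements, $p$ is its characteristic, and $\Omega$ is an algebraic closure of $k(t)$. Let $\theta$ be a second variable and $\sigma$ the $\Omega$-linear substitution $\theta\mapsto\theta^q$. For an integer $j\geq0$, write $\ell(j)$ for the sum of its digits in base $q$.

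\begin{defn}
(1) A $\tau$-module is a finite dimensional $\Omega(\theta)$-vector space $N$ with a $\sigma$-semilinear map $\tau:N\to N$ whose image spans $N$. In a basis, $N$ consists of rows and $\tau f=\sigma(f)B$ with $B\in\GL_r(\Omega(\theta))$.

(2) A $\tau$-sheaf is a $\tau$-stable $\Omega[\theta]$-lattice $M$ in a $\tau$-module. For $j\geq1$, put
$$L(-j,M,T)=\prod_{\mathfrak p}{\det}_\Omega\Big(1-T(t-\theta)^j\tau,\;M/\mathfrak pM\Big)^{-1},$$
where $\mathfrak p$ runs over the monic irreducible elements of $k[\theta]$.
\end{defn}

This product is a polynomial in $T$, and its value at $T=1$ is the value at $-j$ of the Goss $L$-function of $M$. Restriction of scalars brings $\tau$-sheaves over a finite separable extension $K$ of $k(\theta)$ into this setting. So, up to finitely many Euler factors, it includes the $L$-functions of Drinfeld modules and $t$-motives over $K$ and their twists by Galois representations with finite image.

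\begin{defn}
For a $\tau$-module $N$, let $W(N,j)$ be the space of elements of $N\otimes\Omega((\theta^{-1}))$ killed by a power of $(t-\theta)^j\tau-1$. Let $N_1,\ldots,N_m$ be the composition factors of $M\otimes\Omega(\theta)$. The trivial order of $M$ at $-j$ is
$$\nu(M,j)=\sum_{i=1}^m\dim_\Omega W(N_i,j).$$
\end{defn}

The trivial order is finite by Lemma \ref{inf}. It depends only on $j$ modulo $q-1$, since $(t-\theta)^{q-1}$ has the form $\sigma(u)/u$ in $\Omega((\theta^{-1}))$. Over number fields, orders of vanishing at negative integers are read off from the functional equation. No functional equation is known here, and the order may exceed $\nu(M,j)$ for infinitely many $j$. Our main theorem confines these exceptions.

\begin{thm}\label{main}
For every $\tau$-sheaf $M$ there are integers $c,C\geq0$ such that
$$\ord_{T=1}L(-j,M,T)=\nu(M,j)\quad\hbox{for all }j\geq1\hbox{ with }\ell(j+c)>C.$$
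If the matrix of $M$ has entries in $\bar k[\theta]$, one can take $c=0$.
\end{thm}

In particular, the equality holds for all but $O((\log X)^C)$ integers $j\leq X$.

Now let $L/K$ be a finite Galois extension with group $G$, let $F/k$ be a finite extension, and let $\rho:G\to\GL_F(V)$ be a finite dimensional representation. The order of $G$ may be divisible by $p$. Let $\sO_K$ be the integral closure of $k[\theta]$ in $K$. For a maximal ideal $\mathfrak p$ of $\sO_K$, let $|\kappa_\mathfrak p|_{k[t]}$ be the monic generator of its norm, written in the variable $t$. Put
$$L(-j,\rho,T)=\prod_{\mathfrak p}\det\Big(1-|\kappa_\mathfrak p|^j_{k[t]}T^{\deg\mathfrak p}\rho(\Frob_\mathfrak P),\;V^{I_\mathfrak P}\Big)^{-1},$$
where $\mathfrak P$ is a prime of $L$ above $\mathfrak p$ and $I_\mathfrak P$ is its inertia group. The values of this Artin $L$-function at positive integers were computed by Fang \cite{F}.

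\begin{defn}
Let $V'$ be the semisimplification of the representation of the absolute Galois group of $k(\theta)$ induced by $V$. Choose $\lambda$ with $\lambda^{q-1}=-\theta$, and let $\chi(g)=g(\lambda)/\lambda\in k^\times$. Using coinvariants under an inertia group at $\infty$, put
$$P_\infty(j,\rho,T)=\det\Big(1-T\Frob_\infty,\;(V'\otimes\chi^j)_{I_\infty}\Big).$$
\end{defn}

\begin{thm}\label{artin}
For every $\rho$ and every $T_0\in\bar k^\times$ there is a constant $C$ such that
$$\ord_{T=T_0}L(-j,\rho,T)=\ord_{T=T_0}P_\infty(j,\rho,T)\quad\hbox{whenever }\ell(j)>C.$$
If $L/k(\theta)$ is tamely ramified above $\infty$, then
$$P_\infty(j,\rho,T)=\prod_{w\mid\infty}\det\Big(1-T^{\deg w}\Frob_w,\;(V\otimes\chi^j)^{I_w}\Big),$$
where $w$ runs over the infinite places of $K$.
\end{thm}

\begin{rem}
Thakur \cite{T} and Diaz-Vargas \cite{DV} found trivial zeros of excess order. Goss \cite[Conjecture 1]{Go} conjectured that, for $L$-series of Galois type, they occur only at integers of bounded digit sum. He asked for a version for arbitrary motives, noting that a shift of $j$ would be needed. Theorems \ref{artin} and \ref{main} settle both problems for the coefficient ring $k[t]$ and the place $\infty$. We do not treat other coefficient rings or the trivial zeros at finite places, which Goss also considers, and our constant $C$ is not effective. The closest earlier results concern zeta functions in rank one: see Sheats \cite{S} for the affine line, B\"ockle \cite{B2} for one supersingular elliptic curve, and Kramer-Miller and Upton \cite{KU} for ordinary curves. They rest on the computation of Newton polygons. We need no assumption on the rank, on ordinarity or on ramification.
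\end{rem}

\begin{rem}
We use Anderson's trace formula \cite{A}, in $v$-adic families as in \cite{TW} and \cite[Section 4]{F}. Trivial zeros of $\tau$-sheaves were studied cohomologically in \cite{B1}, and maximal lattices come from \cite{Ga}. Zeta functions with several $p$-adic exponents appear in \cite{ANT}, and the decomposition of exponents in section 6 is in the spirit of \cite{Dk}. Applying Mahler's method to logarithms in characteristic $p$ is an idea of Denis \cite{Dn}. The group-theoretic argument of section 2 is modelled on the treatment of Carlitz logarithms in \cite{P}.
\end{rem}

Here is the plan. Section 2 proves an algebraic independence statement. Section 3 interpolates the leading coefficient of $L(-j,M,T)$ at an auxiliary finite place $v$. In section 4, transcendence shows that an excess zero forces a $v$-adic eigenvector to be a polynomial. Section 5 deduces that the interpolation is nonzero at negative exponents and along fractional ones. In section 6, we show that exceptions of unbounded digit sum would give a zero of one of these two kinds. Section 7 treats Galois representations and gives examples.

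\section{Algebraic independence of Mahler functions}
The $\tau$-modules form a Tannakian category over $\Omega$. By \cite[Corollaire 6.20]{De}, the subcategory generated by one object has a fiber functor $N\mapsto\overline N$ over $\Omega$. Let $\mathbf G$ be its group scheme, and view $\Gamma=\mathbf G(\Omega)$ as a reduced algebraic group.

\begin{lem}\label{red}
Every $\Gamma$-stable subspace of $\overline N$ comes from a subobject of $N$.
\end{lem}
\begin{proof}
Let $N^{(n)}\subset\Sym^{q^n}N$ be the span of the $q^n$-th powers. It is the image of the symmetric tensors, so its formation commutes with the fiber functor. It is also the pullback of $N$ by the $q^n$-th power map of $\Omega(\theta)$. That map is the composite of $\sigma^n$ with an automorphism commuting with $\sigma$, and $\tau$ identifies $\sigma^*$ with the identity functor. So $N'\mapsto N'^{(n)}$ is a bijection between the subobjects of $N$ and those of $N^{(n)}$.

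If $Z\subset\overline N$ is $\Gamma$-stable, the matrix coefficients from $Z$ to $\overline N/Z$ are nilpotent functions on $\mathbf G$. Hence $Z^{(n)}$ is $\mathbf G$-stable for large $n$. It is then the fiber of some $N'^{(n)}$, and $Z=\overline{N'}$.
\end{proof}

Let $P\in k[\theta]$ be monic and irreducible of degree $e$, with a root $\zeta$. Put
$$Q=q^e,\quad\zeta_n=\zeta^{q^n},\quad y_n=\theta-\zeta_n,\quad\sR=\prod_{n\in\Z/e}\Omega((y_n)).$$
Then $\Omega(\theta)\subset\sR$, and $\sigma$ extends to $\sR$ by $\sigma(y_{n+1})=y_n^q$. For $f\in\Omega(\theta)^\times$, put $\wt(f)=\sum_{n\in\Z}q^n\ord_{\theta=t^{q^n}}f$. We have $\wt(\sigma f)=\wt(f)$.

\begin{defn}\label{adm}
Let $D_0\in\GL_r(\Omega(\theta))$ define the $\tau$-module $N_0$, and let $\beta=1+\epsilon\beta_1+\cdots\in\Omega(\theta)[\epsilon]/\epsilon^h$. The matrix $D=\beta D_0$ is called admissible if
\begin{enumerate}
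\item $N_0$ is simple and $\wt(\det D_0)\neq0$;
\item $\tau$ fixes no nonzero element of $N_0\otimes\sR$;
\item either $h=1$, or $\beta_1$ has exactly one pole in $\Omega-\bar k$.
\end{enumerate}
\end{defn}

\begin{prop}\label{ind}
Let $D$ be admissible, and let $N=N_0[\epsilon]/\epsilon^h$ with $\tau f=\sigma(f)D$. Let $H$ be a finitely generated $\Omega[\epsilon]/\epsilon^h$-module and $\sV=\Hom_{\Omega[\epsilon]}(H,N)$. Suppose $Y\in\sV\otimes\sR$ satisfies $Y-\tau Y\in\sV$, and $Y(x)\notin N$ for all nonzero $x\in H$. Then the coordinates of $Y$ in a basis of $\sV$, taken in any one factor of $\sR$, are algebraically independent over $\Omega(\theta)$.
\end{prop}
\begin{proof}
(1) Every morphism $N\to N_0$ kills $\epsilon N$. Otherwise, after composing it with a power of $\epsilon$ and a scalar, we get a morphism $N/\epsilon^2N\to N_0$ of the form $f_0+\epsilon f_1\mapsto f_0X+f_1$. Then $\sigma(X)D_0=D_0(X+\beta_1)$. Let $\alpha$ be the pole in Definition \ref{adm} (3). Let $S$ be the finite set of $n\in\Z$ such that the characteristic polynomial of $X$ has a pole at $\alpha^{q^n}$. For $n\neq0$, we have $n\in S$ if and only if $n+1\in S$. Also $S$ contains $0$ or $1$. So $S$ is infinite, a contradiction.

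Write $H$ as a sum of cyclic modules. It follows that every nonzero morphism $\sV\to N_0$ is evaluation at a nonzero $x\in H$ with $\epsilon x=0$, followed by $\epsilon^{h-1}N\simeq N_0$.

(2) Let $\sE=\sV\oplus\Omega(\theta)u$ with $\tau u=u+Y-\tau Y$. Then $\tau$ fixes $u+Y$. No proper subobject $\sE'$ maps onto $\sE/\sV$. For otherwise a simple quotient of $\sE/\sE'$ gives a morphism $\phi:\sE\to N_0$ which is nonzero on $\sV$. By admissibility, $\phi(u+Y)=0$. Thus $\phi(Y)\in N_0$, contrary to (1) and the hypothesis on $Y$.

(3) Take $\Gamma$ for the category generated by $\sE$. It acts on the affine space $\mathbb A\subset\overline\sE$ lying over $1\in\overline{\sE/\sV}=\Omega$. We show that this action is transitive.

By Lemma \ref{red}, the image $\Gamma_0$ of $\Gamma$ in $\GL(\overline{N_0})$ is irreducible, so its identity component is reductive. No positive power of $\det N_0$ is trivial, because $\wt(\det D_0)\neq0$. Hence the connected center of that component has a cocharacter with nontrivial determinant. The product of its finitely many conjugates is central in $\Gamma_0$, so $\Gamma_0$ contains the scalars. Thus some cocharacter of $\Gamma$ acts on $\overline{N_0}$ with a single nonzero weight. All composition factors of $\sV$ equal $N_0$, so this cocharacter acts on $\mathbb A$ by homotheties with some center $x_0$.

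By conjugation, $\Gamma$ contains all homotheties with center in $\Gamma x_0$. Composing two of them with inverse ratios, we obtain the translations along the line through their centers. So $\Gamma x_0$ is an affine subspace. By Lemma \ref{red} and (2), its linear span is $\overline\sE$. Hence $\Gamma x_0=\mathbb A$.

(4) The polynomial functions on $u+\sV$ which vanish at $u+Y$ form a proper $\tau$-stable ideal. Its fiber is a proper $\Gamma$-stable ideal of $\Omega[\mathbb A]$, hence zero by (3). Finally, if a polynomial $\Phi$ vanishes at $u+Y$ in one factor of $\sR$, then $\Phi\cdot\tau\Phi\cdots\tau^{e-1}\Phi$ vanishes in all of them. So $\Phi=0$.
\end{proof}

We pass from functions to values by the main theorem of \cite{Fe}.

\begin{thm}[Fernandes]\label{mahler}
Let $E$ be a global function field with a place $v$, and let $d\geq2$. Suppose $f_1,\ldots,f_m\in E[[y]]$ converge $v$-adically near $0$, and their column satisfies $f(y^d)=A(y)f(y)$ with $A\in\GL_m(E(y))$. Let $\alpha\in E^\times$ satisfy $v(\alpha)>0$, and suppose no $\alpha^{d^n}$ with $n\geq0$ is a pole of $A$ or $A^{-1}$. Then the transcendence degree of the $f_i(\alpha)$ over $E$ equals that of the $f_i$ over $E(y)$.
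\end{thm}

\section{$v$-adic families of $L$-functions}
In sections 3 to 5, we fix a $\tau$-sheaf $M$ of rank $r$ with matrix $B$. We assume that $M\otimes\Omega(\theta)$ is simple and that $M$ is maximal, that is, contained in no larger $\tau$-stable lattice. Both properties survive extension of an algebraically closed coefficient field, since a subobject or a lattice is defined over a finitely generated algebra and can be specialized.

Let $E\subset\Omega$ be a finite extension of $k(t)$ containing $\zeta$ and the coefficients of $B$. Put $s=t-\zeta$. Let $v$ be a valuation of $E$ with $v(s)=1$ for which $B$ is integral; one exists for almost all $P$. Let $\sO$ be the ring of integers of $E_v$ and $\varpi$ a uniformizer. Fix an integer $w\geq1$ and put $B'=(-y_0)^wB$.

\subsection{Cartier operators}
Let $(R,\mathfrak m)$ be a complete noetherian local $\sO$-algebra with finite residue field. Put
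$$\sA_R=\varprojlim_n\,(R/\mathfrak m^n)[\theta,P^{-1}]=\sA_R^+\oplus\sA_R^-,\qquad\sU_R=1+\mathfrak m\sA_R^-.$$
Here $\sA_R^+$ has topological basis $\theta^i$ ($i\geq0$), and $\sA_R^-$ has topological basis $y_n^{-i}$ ($i\geq1$). The multiplicative group $\sU_R$ is a $\Z_p$-module. The Cartier operator $\sC$ is the continuous $R$-linear map with
$$\sC(\sigma(a)b)=a\sC(b),\qquad\sC(\theta^{q-1})=1,\qquad\sC(\theta^i)=0\quad(0\leq i<q-1).$$
It sends $y_n^{qi-1}$ to $y_{n+1}^{i-1}$ and kills the other powers of $y_n$. It sends $(\theta-\alpha)^{-1}$ to $(\theta-\alpha^q)^{-1}$.

A matrix $D\in M_r(\sA_R)$ defines $\tau f=\sigma(f)D$ on rows and $U\omega=\sC(D\omega)$ on columns. For $f\in R((\theta^{-1}))^r$ and $\omega\in\sA_R^r$, let $(f,\omega)$ be the coefficient of $\theta^{-1}$ in the expansion of $f\omega$ at $\infty$. Then $(\tau f,\omega)=(f,U\omega)$. We identify $f$ with the linear form $(f,\cdot)$, which determines it.

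Suppose $D$ modulo $\mathfrak m$ is a polynomial vanishing at $\zeta$. Modulo $\mathfrak m$, the operator $U$ then takes a pole of order $i$ at $\zeta_n$ to a pole of order at most $\lceil i/q\rceil$ at $\zeta_{n+1}$, and it removes a simple pole at $\zeta$. So in this case
\begin{equation}\label{nil}
U\hbox{ is locally nilpotent on }(\sA_R/(\sA_R^++\mathfrak m\sA_R))^r.
\end{equation}

If $u$ is a product of powers of the $y_n$ and an element of $\sU_R$, we write $D\sim Du/\sigma(u)$. The maps $f\mapsto fu$ and $\omega\mapsto\omega/u$ identify the operators of these two matrices and preserve the pairing. For $x\in\mathfrak m$, put
$$\un{x}_n=1-x^{q^n}/y_n,\qquad\un{x}=\un{x}_0.$$
Then $\sigma\un{x}_{n+1}=\un{x}_n^q$. So for $\eta\in\Z_p$ we have
\begin{equation}\label{gauge}
\un{x}_n^\eta\sim\un{x}^{q^n\eta},\qquad\un{x^Q}^\eta\sim\un{x}^{Q\eta},\qquad y_0^{Q-1}\sim1.
\end{equation}
In particular, $(t-\theta)^jB\sim B'\un{s}^j$ when $j\equiv w\pmod{Q-1}$.

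\begin{lem}
There is a $U$-stable decomposition $\sA_R^r=\sH\oplus\sH'$ such that $\sH$ is free of finite rank, and $U-1$ is topologically nilpotent on $\sH$ and bijective on $\sH'$. It commutes with local homomorphisms $R\to R'$.
\end{lem}
\begin{proof}
We may work modulo $\mathfrak m^n$. If the poles of $\omega$ at the $\zeta_i$ and at $\infty$ have order at most $d$, those of $U\omega$ have order at most $d/q+O(1)$. So $\sA_R^r$ is a union of finite $U$-stable submodules, and one of them absorbs every orbit. Now apply Fitting's lemma to $U-1$.
\end{proof}

\subsection{The infinite place}
Let $\Lambda=E_0[\epsilon]/\epsilon^h$ for a field $E_0\supset k$. For $D\in\GL_r(\Lambda((\theta^{-1})))$, let $W(D)\subset\Lambda((\theta^{-1}))^r$ be the set of rows killed by a power of $\tau-1$.

\begin{lem}\label{inf}
The space $W(D)$ is finite dimensional. Its formation, and the solvability of $(1-\tau)f=g$ for $g$ in a given finite dimensional space, commute with extension of $E_0$. If $E_0=E_v$, the matrix $D$ is integral and $g$ has bounded coefficients, then so has $f$. In particular, the elements of $W(D)$ then have bounded coefficients.
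\end{lem}
\begin{proof}
The difference $\deg\tau f-q\deg f$ is bounded. So for large $m$, the series $\sum\tau^n$ inverts $1-\tau$ on rows of degree at most $-m$, and $\deg f\leq\max(m,\deg(1-\tau)f)$ for all $f$. This reduces the first two assertions to finite linear systems. The series $\sum\tau^n$ preserves boundedness, which gives the others.
\end{proof}

Put $\nu=\dim W(B')$. For $b\in\sU_R$, the product $\Pi=\prod_{n\geq0}\sigma^n(b)$ converges in $1+\theta^{-1}R[[\theta^{-1}]]$, and $b=\Pi/\sigma(\Pi)$. So multiplication by $\Pi$ takes the operator $\tau$ of $B'$ to that of $B'b$. In particular, $\nu=\nu(M,j)$ for $j\equiv w\pmod{Q-1}$.

\begin{defn}
(1) Let $\Delta(b)\in R$ be the coefficient of $(1-T)^\nu$ in the expansion of $\det(1-TU,\sH)$ in powers of $1-T$, for the matrix $B'b$. It commutes with local homomorphisms, and $\Delta(b)=\Delta(b')$ if $b\sim b'$.

(2) Suppose $R$ is flat over $\sO$, and $D=B'bu/\sigma(u)$. Let $W$ be the $R[\varpi^{-1}]$-span of $W(B')\Pi u$. A cuspidal eigenvector is an $\omega\in\sA_R^r$ with $U\omega=\omega$ and $(W,\omega)=0$. A witness is a continuous linear form $\xi:\sA_R^r\to R$ such that $\xi\circ(1-U)\in W$, and $\xi$ takes a value in $R[\varpi^{-1}]^\times$ on some vector orthogonal to $W$.
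\end{defn}

Cuspidal eigenvectors and witnesses can be transported along $\sim$, and reduced to quotients of $R$ which are flat over $\sO$.

\begin{lem}\label{wit}
Let $R$ be $\sO$ or $\sO[[x]]$, and let $D=B'b$. Then $(1-T)^\nu$ divides $\det(1-TU,\sH)$. If $\Delta(b)=0$, there exist a witness and a nonzero cuspidal eigenvector.
\end{lem}
\begin{proof}
The ring $R[\varpi^{-1}]$ is a principal ideal domain whose residue fields are finite over $E_v$. Since $\tau-1$ is nilpotent on $W$, we have $(W,\sH')=0$. At each maximal ideal, a basis of $W(B')\Pi$ gives independent linear forms. Hence $\sH[\varpi^{-1}]\to W^\vee$ is surjective. Its kernel $\sS$ is a free direct summand, and
$$\det(1-TU,\sH)=(1-T)^\nu\det(1-TU,\sS).$$
If $\Delta(b)=0$, then $U$ fixes a nonzero element of $\sS$ and a surjective linear form on $\sS$. Extend this form to $\sH[\varpi^{-1}]$, and by zero on $\sH'$. Its composite with $1-U$ factors through $W^\vee$, so it lies in $W$. It remains to multiply by a power of $\varpi$.
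\end{proof}

\begin{lem}\label{interp}
Let $j\geq1$ and $j\equiv w\pmod{Q-1}$. Then $\ord_{T=1}L(-j,M,T)\geq\nu(M,j)$, and the inequality is strict if and only if $\Delta(\un{s}^j)=0$.
\end{lem}
\begin{proof}
Take $D=(t-\theta)^jB$. Let $Z\subset\sO[\theta]^r$ consist of the columns of degree at most $d$, with $d$ large. Anderson's trace formula (\cite[Theorem 1]{A}, see also \cite[Theorem 2.5]{F}) says that $L(-j,M,T)=\det(1-TU,Z)$. By (\ref{nil}), $U$ is locally nilpotent on $\sA_\sO^r/Z$ modulo each power of $\varpi$. So $\sH\subset Z$, and $Z=\sH\oplus(Z\cap\sH')$. As $U-1$ is injective on the second summand, the result follows from Lemma \ref{wit}.
\end{proof}

Fix an absolute value $|\cdot|_\infty$ on $\Omega$ with $|t|_\infty>1$. Let $\|\cdot\|$ be its Gauss norm on polynomials in $\theta$.

\begin{lem}\label{thr}
There is an integer $c\geq0$, independent of $w$, such that for every integer $m$ with $|m|>c$, the matrix $B'\un{s}^m$ is admissible and $|t|_\infty^{|m|}>\|B\|$. If $B$ has entries in $\bar k[\theta]$, one can take $c=0$.
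\end{lem}
\begin{proof}
A twist of a simple object by an object of rank one is simple, and the weight of the determinant is $\wt(\det B)+rm$. So only condition (2) of Definition \ref{adm} needs proof.

We have $B'\un{s}^m\sim(t-\theta)^m(-y_0)^iB$ for some $0\leq i<Q-1$. Let $\tau_i$ be the operator of $(-y_0)^iB$. The product $\prod_{n<e}\sigma^n(t-\theta)$ is $P(t)$ times an element of $1+y_0\Omega[[y_0]]$, and such an element has the form $u/\sigma^e(u)$. So a nonzero fixed vector makes $P(t)^{-m}$ an eigenvalue of $\tau_i^e$ on $\Omega((y_0))^r$.

The equation $\sigma^e(u)=au$ with $a\in\Omega$ and $u\neq0$ forces $a=1$. Hence eigenvectors with distinct eigenvalues are independent over $\Omega((y_0))$, and there are at most $r$ eigenvalues. This excludes finitely many $m$. If $B$ is defined over $\bar k$, the finite set of eigenvalues is stable under ${\rm Aut}(\Omega/\bar k)$. It then lies in $\bar k$, and only $m=0$ is excluded.
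\end{proof}

\section{Eigenvectors of matrices with a simple pole}
Let $R=\sO[\epsilon]/\epsilon^h$ and $\Lambda=E[\epsilon]/\epsilon^h$. Choose an integer $N$ so large that $\det B$ does not vanish at any of the points $z_n=t^{q^{N+n}}$ with $n\geq0$. Put $z=z_0$.

\begin{thm}\label{key}
Let $\pi\in P^2R[\theta]$ have coefficients in $\Lambda$. Suppose the zeros of $\pi$ modulo $\epsilon$ lie among the $\zeta_i$ and the $t^{q^i}$ with $0\leq i<N$. Put
$$D_1=\pi B,\qquad D=D_1/(\theta-z).$$
Suppose $D$ is admissible and $D\sim B'b$ for some $b\in\sU_R$. If $D$ has a witness, then every cuspidal eigenvector $\omega$ is a polynomial and $\omega(z)=0$.
\end{thm}
\begin{proof}
Here $W=W(D)\otimes_EE_v$, and all $D_1(z_n)$ with $n\geq0$ are invertible over $\Lambda$.

(1) \emph{The poles of $\omega$.} Write $\omega=\omega^++\omega^-$, and put $U^-a=(Ua)^-$ for $a\in(\sA_R^-)^r$. Then
$$(1-U^-)\omega^-=\frac{D_1(z)\omega^+(z)}{\theta-z_1},$$
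and $1-U^-$ is injective by (\ref{nil}). For $a\in R^r$ and $n\geq1$, we have
$$U^-\frac a{\theta-z_n}=\frac{D(z_n)a}{\theta-z_{n+1}}+\frac{D_1(z)a}{(z-z_n)(\theta-z_1)}.$$
Both coefficients are divisible by $\varpi$, because $v(P(z_n))=q^{N+n}$ and $v(z-z_n)\leq q^N$. So the equation for $\omega^-$ is solved by a geometric series, and
\begin{equation}\label{poles}
\omega=\omega^++\sum_{n\geq1}\frac{a_n}{\theta-z_n},\qquad a_1=D_1(z)\omega(z),\qquad a_{n+1}=D(z_n)a_n.
\end{equation}
Here $a_n\to0$, and $\omega(z)$ is defined by this series.

It suffices to prove $\omega(z)=0$. For then $\omega=\omega^+=(\theta-z)\omega_1$ with $\omega_1\in(\sA_R^+)^r$, and $\omega=\sC(D_1\omega_1)$. Modulo any power of $\varpi$, this equation bounds the degree of $\omega$ in terms of $\deg D_1$ alone.

(2) \emph{A reciprocity law.} Fix a large integer $d$. Let $\sG$ be the $\Lambda$-module of rows $g$ such that $(\theta-z)g\in\Lambda[\theta]^r$ has degree at most $d$, and
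$$g\in(1-\tau)\Lambda((\theta^{-1}))^r+W(D).$$
Let $\mathbb D$ be the union of the discs $v(y_i)\geq q^{N+1}$. It is stable under $\theta\mapsto\theta^q$, it contains the $z_n$ with $n\geq1$, and $D$ has norm less than one on it. So $F_g=\sum_{n\geq0}\tau^ng$ converges on $\mathbb D$. It is the unique solution of $F-\tau F=g$ in power series at the $\zeta_i$. Put
$$\varrho(g)=\res_zg+F_g(z_1)D_1(z).$$
By Lemma \ref{inf}, we can write $g=(1-\tau)f+f_0$ with $f$ bounded and $f_0\in W$. So $(g,\omega)=0$. Computing this pairing as a sum of finite residues by (\ref{poles}), we get
\begin{equation}\label{rec}
0=(\res_zg)\,\omega(z)+\sum_{n\geq1}g(z_n)a_n=\varrho(g)\,\omega(z).
\end{equation}
We will show that the rows $\varrho(g)$ span $R[\varpi^{-1}]^r$.

Let $\sG_0\subset\sG$ consist of those $g$ for which $F_g$ is the restriction of a rational function. Linear independence of power series over $E(\theta)$ is preserved by extension of constants. So the formation of $\sG_0$, like that of $\sG$, commutes with extension of $E$.

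(3) \emph{The witness gives $g\in\sG\otimes E_v$ with $\varrho(g)=0$ and $\epsilon^{h-1}g\notin\sG_0\otimes E_v$.} Apply the witness $\xi$ to the columns of $I_r/(x-\theta)$. For $x$ in the open residue discs of the $\zeta_i$, we obtain an analytic row $F(x)$. For $v(x)<0$, we obtain a row $f(x)\in x^{-1}R[[x^{-1}]]^r$. The pair $(F,f)$ determines $\xi$. The pair attached in the same way to a form $(\phi,\cdot)$ is $(-\phi^+,\phi-\phi^+)$, where $\phi^+$ is the polynomial part of $\phi$. We have
$$\sC\Big(\frac{D(\theta)}{x-\theta}\Big)=\frac{D(x)}{x^q-\theta}+\sC\Big(\frac{D(\theta)-D(x)}{x-\theta}\Big).$$
Let $g_0(x)$ be the value of $\xi$ on the last term; then $(x-z)g_0(x)$ is a polynomial. Let $f_0=\xi\circ(1-U)\in W$ and $g=g_0-f_0^+$. Applying $\xi$, and writing $\theta$ for $x$, we find
$$F-\tau F=g,\qquad f-\tau f=g+f_0.$$
So $g\in\sG\otimes E_v$ for large $d$, and $F=F_g$. Since $F$ has no pole at $z$, we have $\varrho(g)=0$.

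Suppose $\phi=\epsilon^{h-1}F$ is rational. It has no pole in the residue discs of the $\zeta_i$. Outside these discs, $D$ modulo $\epsilon$ is $B$ times a function without finite zeros or poles. So the equation $\phi-\tau\phi=\epsilon^{h-1}g$ shows that $M$ and $\phi$ generate a lattice stable under the operator of $B$. By maximality, $\phi$ is a polynomial. Then $\epsilon^{h-1}\xi$ is the form $\epsilon^{h-1}f-\phi$. This form lies in $W$, because $1-\tau$ takes it to $\epsilon^{h-1}f_0$. But $\xi$ takes a unit value on a vector orthogonal to $W$, a contradiction.

(4) \emph{The map $\varrho$ is generic.} Put $H=\sG/\sG_0$. The rational rows over $\Lambda$ without poles on $\mathbb D$ form a free, hence injective, $\Lambda$-module. So the map $g\mapsto F_g$ from $\sG_0$ to this module extends to a $\Lambda$-linear map $g\mapsto F_g^0$ on $\sG$. Put $Y(g)=F_g-F_g^0$. Then $Y$ factors through $H$, and over $\Omega$ it satisfies the hypotheses of Proposition \ref{ind}.

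Take the coordinates of $Y$ in an $E$-basis of $\Hom_\Lambda(H,\Lambda^r)$, and expand them in $y_{N+1}$. They are algebraically independent over $E(y_{N+1})$. Since $Y-\tau^eY$ is rational, these series and $1$ satisfy a system as in Theorem \ref{mahler}, of degree $Q$. Neither its matrix nor the inverse has a pole at a point $z_n$ with $n\geq1$. So the coordinates of $Y(z_1)$ are algebraically independent over $E$. Let $E'\subset E_v$ be the field which they generate over $E$.

The map $\varrho$ is defined over $E'$. By (3), we can choose $g\in\sG\otimes E'$ with $\varrho(g)=0$ and $\epsilon^{h-1}g\neq0$ in $H\otimes E'$. Then $g$ generates a free direct summand of $H\otimes E'$. So every row in $\Lambda^r\otimes E'$ equals $\delta(g)$ for some $\delta\in\Hom_\Lambda(H,\Lambda^r)\otimes E'$. By algebraic independence, there is an $E$-derivation $\partial$ of $E'$ with $\partial Y(z_1)=\delta$. Differentiating $\varrho(g)=0$ gives
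$$\varrho(\partial g)=-\delta(g)D_1(z).$$
So $\varrho$ maps $\sG\otimes E'$ onto $\Lambda^r\otimes E'$. By (\ref{rec}), $\omega(z)=0$.
\end{proof}

\section{Non-vanishing of the $v$-adic families}
\subsection{Negative exponents}
\begin{prop}\label{neg}
Let $c$ be as in Lemma \ref{thr}. Then $\Delta(\un{s}^{-m})\neq0$ for all integers $m>c$.
\end{prop}
\begin{proof}
Suppose not. Take $N$ as in section 4 with $q^N>m$, and then take $l$ large. By (\ref{gauge}), we have
$$B'\un{s}^{-m}\sim P^{l(q-1)}B'\un{s}^{q^N-m}\un{s}_N^{-1}=\frac{D_1}{\theta-z},\qquad D_1=\pi_0\cdot(\theta-t)^{q^N-m}B.$$
Here $\pi_0\in\bar k[\theta]$ is divisible by $P^2$ and vanishes only at the $\zeta_i$. By Lemma \ref{wit} and Theorem \ref{key}, the equation $\sC(D_1\omega_1)=(\theta-z)\omega_1$ has a nonzero polynomial solution over $E_v$. It is linear, so it has one over $E$. For such a solution, we get
$$|t|_\infty^{q^N}\|\omega_1\|\leq|t|_\infty^{q^N-m}\|B\|\,\|\omega_1\|.$$
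This contradicts the choice of $c$.
\end{proof}

\subsection{Fractional exponents}
\begin{prop}\label{frac}
Let $\eta,\eta'\in(Q-1)^{-1}\Z$ be non-integers with $\eta+\eta'\in\Z$. Then $\Delta(\un{s}^\eta\un{x}^{\eta'})\neq0$ in $\sO[[x]]$.
\end{prop}
\begin{proof}
Suppose not. We will find an eigenvector with more zeros than its growth allows. Write $\eta=\sum d_iq^i$ with $0\leq d_i<q$, and put
$$\alpha_n=q^{-n}\sum_{i<n}d_iq^i\in[0,1),\qquad a_n=\alpha_n-\eta q^{-n}\in\Z_p.$$
Define $d_i'$, $\alpha_n'$ and $a_n'$ from $\eta'$ in the same way. Then $q\alpha_{n+1}=\alpha_n+d_n$ and $qa_{n+1}=a_n+d_n$. Also $a_n\in(Q-1)^{-1}\Z$ and $q^na_n\equiv-\eta\pmod\Z$. So for large $n$, the number $a_n$ lies in $(0,1)$ and depends only on $n$ modulo $e$, and $a_n+a_n'=1$. It follows that
\begin{equation}\label{digits}
d_n+d'_{n'}=q-1\quad\hbox{for large }n\hbox{ and }n'\hbox{ with }n\equiv n'\pmod e.
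\end{equation}
Let $a\in(0,1)$ be the value of $a_n$ at large multiples of $e$.

Let $p^\kappa$ be the exact power of $p$ dividing $\eta'$. We work over $R=\sO[[x^{p^\kappa}]]$, over which all the products below are defined. Using $u=\prod_{n\geq1}\un{s}_n^{-a_n}\un{x}_n^{-a_n'}$, we have
$$B'\un{s}^\eta\un{x}^{\eta'}\sim\widetilde D=B'\prod_{n\geq0}\un{s}_n^{d_n}\un{x}_n^{d_n'}.$$
By Lemma \ref{wit}, $\widetilde D$ has a witness and a cuspidal eigenvector $\gamma\neq0$.

(1) \emph{Growth.} Expand $\omega\in\sA_R^r$ at $\zeta_n$ as $\sum\omega_{l,i}x^ly_n^i$ with $\omega_{l,i}\in\sO^r$. For real $\lambda,\mu>0$, put
\begin{align*}
V_n(\omega;\lambda,\mu)&=\inf_{l,i}\big(v(\omega_{l,i})+l\lambda+i\mu\big),\\
G_n(\lambda,\mu)&=\sum_{m\geq0,\;m\equiv n\,(e)}\Big(\alpha_m(\mu-q^m)_++\alpha_m'(\mu-q^m\lambda)_+\Big),
\end{align*}
where $y_+=\max(y,0)$. We claim that
\begin{equation}\label{growth}
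V_n(\gamma;\lambda,\mu)+\mu\geq-G_n(\lambda,\mu)\quad\hbox{for all }n,\lambda,\mu.
\end{equation}
The vectors satisfying these inequalities form a closed submodule $\Sigma$ containing $(\sA_R^+)^r$. The formula for $\sC(y_n^i)$ and the recursion for $\alpha_m$ give
\begin{align*}
V_{n+1}(\sC\omega;\lambda,q\mu)+q\mu&\geq V_n(\omega;\lambda,\mu)+\mu,\\
V_n(\widetilde D;\lambda,\mu)&\geq-\sum_{m\equiv n\,(e)}\Big(d_m(\mu-q^m)_++d_m'(\mu-q^m\lambda)_+\Big)\\
&=G_n(\lambda,\mu)-G_{n+1}(\lambda,q\mu).
\end{align*}
So $\Sigma$ is $U$-stable. By (\ref{nil}), $U$ is locally nilpotent on $\sA_R^r/\Sigma$ modulo each power of $\mathfrak m$. Hence $\gamma\in\Sigma$, as claimed. In particular, the expansion $\gamma(x,y)$ in $y=y_0$ converges whenever $v(x)>0$ and $0<v(y)<\infty$.

(2) \emph{Zeros.} Fix a large integer $n'$, and let $n$ be much larger. Put $N=en$ and $N'=en'$. The quotient of $R$ by $x^{Q^{n'}}-s^{Q^n}$ is $\sO[\epsilon]/\epsilon^h$, where
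$$\epsilon=x^{p^\kappa}-s^{p^\kappa Q^{n-n'}},\qquad h=Q^{n'}/p^\kappa.$$
In this quotient, $\un{x}_{N'+i}=\un{s}_{N+i}$ for $i\geq0$. Take $u=P^{-l}\prod_{i>N}\un{s}_i$ with $l$ large. By (\ref{digits}), we get
$$D:=\widetilde Du/\sigma(u)=P^{l(q-1)}B'\prod_{i<N}\un{s}_i^{d_i}\prod_{i<N'}\un{x}_i^{d_i'}\cdot\un{s}_N^{-1}.$$
This matrix has the shape required in Theorem \ref{key}. Modulo $\epsilon$, it is equivalent by a rational function to $B'\un{s}^m$ with $m=\eta+Q^{n-n'}\eta'\in\Z$, and $|m|>c$ for large $n$. If $h>1$, the term linear in $\epsilon$ comes from the first nonzero digit $d_i'$ alone, and $\beta_1$ has its only pole at $\zeta_i+s^{q^iQ^{n-n'}}$. So $D$ is admissible.

By Theorem \ref{key}, the image of $\gamma$ is $u$ times a polynomial vanishing at $z=\zeta+s^{Q^n}$. Thus, for all large $n$, the Laurent series
$$g(x)=\gamma(x,x^{Q^{n'}})$$
vanishes at $x=s^{Q^{n-n'}}$ to order at least $Q^{n'}$.

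(3) \emph{Counting zeros in $x$.} Put $S(\mu)=\sum_{n\geq0}(\mu-Q^n)_+$, so that $S(\mu)/\mu\to\infty$ as $\mu\to\infty$. Let $\mu=Q^{n'}\lambda$ and let $\lambda\to\infty$. We have $\alpha_{en}=a+O(Q^{-n})$, and at most $n'$ of the terms with $\alpha_m'$ in $G_0(\lambda,\mu)$ are nonzero. So by (\ref{growth}), the Gauss valuation of $g$ at $v(x)=\lambda$ is at least $-aS(\mu)-O(\mu)$.

On the other hand, the slope of the Gauss valuation of a nonzero Laurent series drops at each zero by its multiplicity. So by (2), a nonzero entry of $g$ would have Gauss valuation at most $-S(\mu)+O(\mu)$. Since $a<1$, we conclude that $\gamma(x,x^{Q^{n'}})=0$ for every large $n'$.

(4) \emph{Counting zeros in $y$.} Choose a nonzero entry $\gamma^*$ of $\gamma(x,y)$. Among its monomials with coefficient of least valuation $v_0$, choose $x^{l_0}y^{i_0}$ with $l_0$ minimal. For small $\lambda$, the concave function $V(\mu)=V_0(\gamma^*;\lambda,\mu)$ on $[0,\infty)$ has $V(0)=v_0+l_0\lambda$ and $V(\mu)\leq V(0)+i_0\mu$. So all its slopes are at most $i_0$.

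View $\gamma^*$ as a series in $y$ over the completion of $E_v(x)$ for the Gauss valuation $v(x)=\lambda$. By (3), the slope of $V$ drops by at least one at $\mu=Q^{n'}\lambda$ for all large $n'$. Hence, as $\lambda\to0$,
$$V(1)\leq-\lambda S(1/\lambda)+O(1).$$
But (\ref{growth}) gives $V(1)\geq-(1-a)\lambda S(1/\lambda)-O(1)$. Since $a>0$, this is a contradiction.
\end{proof}

\section{Proof of Theorem \ref{main}}
Intersect $M$ with a composition series of $M\otimes\Omega(\theta)$. The function $L(-j,M,T)$ is multiplicative along this filtration, and $\nu(M,j)$ is additive. Since $\ell$ is subadditive, we may always enlarge $c$. So we may assume that $M\otimes\Omega(\theta)$ is simple.

Passing to a larger $\tau$-stable lattice lowers $\deg\det B$, so $M$ lies in a maximal one. This changes finitely many Euler factors. Each has the form $\det(1-\mathfrak p(t)^jT^{\deg\mathfrak p}A)^{-1}$ with $A$ independent of $j$, and has a pole at $T=1$ for finitely many $j$ only. So we may assume that $M$ is maximal. If $B$ is defined over $\bar k$, both reductions can be made over $\bar k$.

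Fix $v$ as in section 3 and $c$ as in Lemma \ref{thr}. Call $j\geq1$ exceptional if $\ord_{T=1}L(-j,M,T)\neq\nu(M,j)$. A sequence of tuples of integers $0=a_{n,0}<\cdots<a_{n,m}$ is called spread if each $a_{n,i}-a_{n,i-1}$ tends to $\infty$ with $n$.

\begin{lem}\label{limit}
Let $j_n\equiv w\pmod{Q-1}$ be exceptional. Suppose
$$j_n=\sum_{i=0}^m\eta_iQ^{a_{n,i}}+\delta_nQ^{a_{n,m}},$$
where $(a_{n,i})$ is spread, $\eta_i\in\Z_p$, and $\delta_n\to0$ in $\Z_p$. Then
\begin{equation}\label{van}
\Delta\big(\un{s}^{\eta_0}\un{x_1}^{\eta_1}\cdots\un{x_m}^{\eta_m}\big)=0\quad\hbox{in }\sO[[x_1,\ldots,x_m]].
\end{equation}
\end{lem}
\begin{proof}
Substitute $x_i=s^{Q^{a_{n,i}}}$. A nonzero power series $\Phi$ then takes a value of valuation $O(Q^{a_{n,m}})$ for large $n$. To see this, write $\Phi=x_m^l(\Phi_0+x_m\Phi_1)$ with $\Phi_0\neq0$ free of $x_m$, and use induction on $m$.

Now let $\Phi$ be the series in (\ref{van}). By Lemma \ref{interp} and (\ref{gauge}), its value becomes zero if $\eta_m$ is replaced by $\eta_m+\delta_n$. If $p^l$ divides $\delta_n$, this replacement changes nothing modulo $s^{p^lQ^{a_{n,m}}}$. Since $l$ can be taken arbitrarily large, $\Phi=0$.
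\end{proof}

Suppose the theorem fails. Then there are exceptional $j_n$ with $\ell(j_n+c)\to\infty$. We pass to subsequences freely, and choose $w$ with $j_n\equiv w\pmod{Q-1}$.

(1) We first show that, for some $m$, some $\eta_i\in\Z_p$ and some spread sequence,
\begin{equation}\label{dec}
j_n=\sum_{i=0}^m\eta_iQ^{a_{n,i}}\quad\hbox{for all }n.
\end{equation}
By compactness, the hypothesis of Lemma \ref{limit} holds with $m=0$. Suppose it holds for $m$. If $\delta_n=0$ infinitely often, we are done. Otherwise write $\delta_n=Q^{b_n}\delta_n'$ with $\delta_n'\in\Z_p-Q\Z_p$. Then $b_n\to\infty$, and we may assume $\delta_n'\to\eta_{m+1}\notin Q\Z_p$. So the hypothesis holds for $m+1$.

Suppose this process never stops. Setting each $x_i$ equal to $s$ or $0$ in (\ref{van}), we see that the continuous function $y\mapsto\Delta(\un{s}^y)$ vanishes at $\eta_0+\sum_{i\in I}\eta_i$ for every finite set $I$ of positive integers. Let $\eta$ be a limit point of the sequence $(\eta_i)$; it is nonzero. The function vanishes at $\eta_0+l\eta$ for all integers $l\geq0$, hence on $\eta_0+\eta\Z_p$. This open set contains integers less than $-c$, contrary to Proposition \ref{neg}.

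(2) The $\eta_i$ are rational. Indeed, let $\phi:\Q_p\to\Q$ be $\Q$-linear with $\phi(1)=0$. By (\ref{dec}), $\sum_i\phi(\eta_i)Q^{a_{n,i}}=0$ for all $n$. As the exponents are spread, every $\phi(\eta_i)$ is zero.

(3) The $\eta_i$ are integers. Their denominators are prime to $p$. So we can choose a second place $v'$ as in section 3, of degree $e'$, such that $Q'=q^{e'}$ satisfies $(Q'-1)\eta_i\in\Z$ for all $i$. We may assume that $j_n$ is constant modulo $Q'-1$, and that $ea_{n,i}$ has a constant remainder $b_i$ modulo $e'$. Then (\ref{dec}) is also a decomposition in base $Q'$, with coefficients $\eta_i'=q^{b_i}\eta_i$. So (\ref{van}) holds at $v'$ for the $\eta_i'$.

We have $\sum\eta_i'\equiv j_n\equiv0\pmod\Z$. If one $\eta_i'$ is not an integer, then at least two are not, and one of them has $i\geq1$. Keep that variable $x_i$ and set the others equal to $s$. The result contradicts Proposition \ref{frac}. So all $\eta_i'$, and hence all $\eta_i$, are integers.

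(4) Return to $v$. Setting all $x_i=0$ in (\ref{van}), we get $\eta_0\geq-c$ by Proposition \ref{neg}. Setting $x_i=s^{Q^l}$ and the other variables equal to $0$, we get $\eta_0+Q^l\eta_i\geq-c$ for all $l$. So $\eta_i\geq0$ for $i\geq1$. Therefore
$$\ell(j_n+c)\leq\ell(\eta_0+c)+\ell(\eta_1)+\cdots+\ell(\eta_m).$$
This contradicts $\ell(j_n+c)\to\infty$, and Theorem \ref{main} is proved. \qed

\section{Trivial zeros of Artin $L$-functions}
For a continuous $F$-representation $X$ of the absolute Galois group $\mathfrak G$ of $k(\theta)$, put $N(X)=\Hom_{k[\mathfrak G]}(X,k(\theta)^{\rm sep})$, with $\tau$ acting by the $q$-th power on values. By \cite[Proposition 4.1.1]{K}, this is an anti-equivalence onto the category of $\tau$-modules over $F(\theta)$, and the same construction works over $k((\theta^{-1}))$ and over $k$. Over $k$, the operator $\tau$ has the same characteristic polynomial as the Frobenius element on $X$.

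\begin{proof}[Proof of Theorem \ref{artin}]
Enlarge $F$ and twist $\rho$ by a character of ${\rm Gal}(\bar k/k)$. Then we may assume that $T_0=1$ and that $V'$ is a sum of absolutely irreducible representations. So $N(V')\otimes_F\Omega$ is a sum of simple $\tau$-modules. Let $M$ be a $\tau$-sheaf in it which is defined over $F$.

At almost all primes, $L(-j,M,T)$ and $L(-j,\rho,T)$ have the same Euler factors. The remaining factors have neither a zero nor a pole at $T=1$ for $j\geq1$, since their Frobenius eigenvalues lie in $\bar k$. By Theorem \ref{main}, the order of $L(-j,\rho,T)$ at $T=1$ is $\nu(M,j)$ when $\ell(j)$ is large.

By Lemma \ref{inf}, we may compute $\nu(M,j)$ over $F$, after replacing $(t-\theta)^j$ by $(-\theta)^j$. The replacement is allowed because $1-t/\theta$ has the form $u/\sigma(u)$ at $\infty$. Let $\mathfrak G_\infty$ be the decomposition group at $\infty$. Multiplication by $\lambda^j$ identifies the operator $(-\theta)^j\tau$ on $N(V')\otimes k((\theta^{-1}))$ with the $q$-th power map on
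$$\Hom_{k[\mathfrak G_\infty]}\big(V'\otimes\chi^j,\;k((\theta^{-1}))^{\rm sep}\big).$$
An element killed by a power of $\tau-1$ takes values in $\bar k$, so it factors through $(V'\otimes\chi^j)_{I_\infty}$. Hence $\nu(M,j)=\ord_{T=1}P_\infty(j,\rho,T)$.

In the tame case, inertia acts through a group of order prime to $p$. Invariants and coinvariants then agree and are exact. So semisimplification does not change $P_\infty$, and the last formula is the invariance of Euler factors under induction.
\end{proof}

\begin{rem}
The three qualifications in our theorems are all necessary.

(1) The exceptional set can contain all integers of a given digit sum. Let $1\leq m\leq q-3$ and $B=\theta^q+(-1)^m\theta^{q-1-m}$, which corresponds to a Kummer character. For any $t_1,\ldots,t_m$, we have $\sC(B\prod_i(t_i-\theta))=1$. So if $\ell(j)=m$, the operator $U$ of $(t-\theta)^jB$ fixes the polynomial $\prod_{n\geq1}(t^{q^n}-\theta)^{\lfloor j/q^n\rfloor}$, and $L(-j,M,1)=0$. But $\nu(M,j)=0$, because $q-1$ does not divide the degree $q+j$ of $(t-\theta)^jB$.

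(2) The shift $c$ is needed, as Goss foresaw. Take $m=1$ in (1) and replace $B$ by $(t-\theta)B$. Then every $j=q^n-1$ with $n\geq1$ is exceptional.

(3) Semisimplification is needed in the wild case. Let $K=k(u)$ with $u^p-u=\theta$, and let $\rho$ be trivial. Then $L(-j,\rho,T)$ is the $p$-th power of the corresponding polynomial for $k[\theta]$. So it vanishes to order at least $p$ at $T=1$ whenever $q-1$ divides $j$, although $K$ has a single infinite place, of degree one.
\end{rem}

\begin{thebibliography}{ANT}
\bibitem[A]{A} G. W. Anderson, \emph{An elementary approach to $L$-functions mod $p$}, J. Number Theory 80 (2000), 291--303.
\bibitem[ANT]{ANT} B. Angl\`es, T. Ngo Dac and F. Tavares Ribeiro, \emph{Twisted characteristic $p$ zeta functions}, J. Number Theory 168 (2016), 180--214.
\bibitem[B1]{B1} G. B\"ockle, \emph{Global $L$-functions over function fields}, Math. Ann. 323 (2002), 737--795.
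\bibitem[B2]{B2} G. B\"ockle, \emph{The distribution of the zeros of the Goss zeta-function for $A=\mathbb F_2[x,y]/(y^2+y+x^3+x+1)$}, Math. Z. 275 (2013), 835--861.
\bibitem[De]{De} P. Deligne, \emph{Cat\'egories tannakiennes}, The Grothendieck Festschrift II, Birkh\"auser, 1990, 111--195.
\bibitem[Dn]{Dn} L. Denis, \emph{Ind\'ependance alg\'ebrique de logarithmes en caract\'eristique $p$}, Bull. Austral. Math. Soc. 74 (2006), 461--470.
\bibitem[Dk]{Dk} H. Derksen, \emph{A Skolem--Mahler--Lech theorem in positive characteristic and finite automata}, Invent. Math. 168 (2007), 175--224.
\bibitem[DV]{DV} J. Diaz-Vargas, \emph{On zeros of characteristic $p$ zeta function}, J. Number Theory 117 (2006), 241--262.
\bibitem[F]{F} J. Fang, \emph{Equivariant special $L$-values of abelian $t$-modules}, arXiv preprint, 2015.
\bibitem[Fe]{Fe} G. Fernandes, \emph{M\'ethode de Mahler en caract\'eristique non nulle: un analogue du th\'eor\`eme de Ku.~Nishioka}, Ann. Inst. Fourier 68 (2018), 2553--2580; arXiv:1707.08033.
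\bibitem[Ga]{Ga} F. Gardeyn, \emph{A Galois criterion for good reduction of $\tau$-sheaves}, J. Number Theory 97 (2002), 447--471.
\bibitem[Go]{Go} D. Goss, \emph{Zeroes of $L$-series in characteristic $p$}, arXiv:math/0601717.
\bibitem[K]{K} N. Katz, \emph{$p$-adic properties of modular schemes and modular forms}, Lecture Notes in Math. 350, Springer, 1973, 69--190.
\bibitem[KU]{KU} J. Kramer-Miller and J. Upton, \emph{Zeros of the Goss zeta function}, arXiv:2312.01264.
\bibitem[P]{P} M. Papanikolas, \emph{Tannakian duality for Anderson--Drinfeld motives and algebraic independence of Carlitz logarithms}, Invent. Math. 171 (2008), 123--174.
\bibitem[S]{S} J. Sheats, \emph{The Riemann hypothesis for the Goss zeta function for $\mathbb F_q[T]$}, J. Number Theory 71 (1998), 121--157.
\bibitem[TW]{TW} Y. Taguchi and D. Wan, \emph{$L$-functions of $\varphi$-sheaves and Drinfeld modules}, J. Amer. Math. Soc. 9 (1996), 755--781.
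\bibitem[T]{T} D. Thakur, \emph{On characteristic $p$ zeta functions}, Compositio Math. 99 (1995), 231--247.
\end{thebibliography}
\end{document}
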